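\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\emptyset}{\varnothing}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\htop}{h_{\rm top}}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Hyperbolic polynomial automorphisms of $\bC^n$]{Periodic points, hyperbolicity and Axiom A for polynomial automorphisms of $\bC^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

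\begin{abstract}
We show that a regular polynomial automorphism $f$ of $\bC^n$ is Axiom~A and has no cycles as soon as its periodic points, apart from subexponentially many, lie in a hyperbolic set. This extends the classification of orbits due to Shafikov and Wolf to a strictly larger class of maps. We then answer two questions of these authors. If the Julia set $J$ is a hyperbolic set, then the periodic points are dense in $J$; in fact $J$ is a mixing basic set and equals the support $J^*$ of the equilibrium measure. On the other hand, for every $n\ge 3$ there are Axiom~A maps for which $J$ is not hyperbolic. We also prove that if $J^*$ is hyperbolic, then it is the intersection of the supports of the two Green currents. For $n=2$ this is a theorem of Dujardin.
\end{abstract}

\maketitle

\section{Introduction}

A polynomial automorphism $f$ of $\bC^n$, $n\ge2$, is called regular if its degree $d$ is at least two and the indeterminacy sets $I^+,I^-\subset\bP^n$ of $f$ and $f^{-1}$ are disjoint. This class was introduced by Sibony \cite{Si} and extends the class of complex H\'enon maps. Let $K^\pm$ be the set of points with bounded forward/backward orbit, and put $K=K^+\cap K^-$, $J^\pm=\partial K^\pm$ and $J=J^+\cap J^-$. The Julia set $J$ contains the support $J^*$ of the equilibrium measure of $f$.

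For $n=2$ uniform hyperbolicity is well understood. Bedford and Smillie \cite{BS} showed that if $J$ is a hyperbolic set, then $f$ is Axiom~A and $J=J^*$. Dujardin \cite{Du}, after work of Forn\ae ss \cite{Fo} and of Guerini and Peters \cite{GP}, proved that it suffices to assume that $J^*$ is hyperbolic.

In higher dimensions Shafikov and Wolf \cite{SW} call $f$ \emph{hyperbolic} if $J$ is a hyperbolic set and, in addition, the periodic points are dense in $J$. Their main theorem classifies the orbits of such a map. They ask whether the density assumption is automatic, and whether every Axiom~A map is hyperbolic \cite[end of Section~4]{SW}. We know of no earlier answer to either question.

Our first result yields the classification from an assumption on periodic points alone. Let $l=\dim I^-+1$ and $D=d^l$. Counted with multiplicity, $f^N$ has $D^N$ fixed points. Throughout the paper the unstable index of a hyperbolic set may vary from point to point and may be $0$ or $n$.

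\begin{theorem}\label{thA}
Let $f$ be a regular polynomial automorphism of $\bC^n$. Suppose that there is a hyperbolic set $P$ such that
\begin{equation}\label{hyp}
\lim_{N\to\infty}\frac1N\log^+\Big(D^N-\#\big(\Fix(f^N)\cap P\big)\Big)=0 .
\end{equation}
Then the chain recurrent set of $f$ is hyperbolic and the periodic points are dense in it. In particular, $f$ is Axiom~A and has no cycles. If $|\det Df|\le1$, then every $p\in\bC^n$ satisfies exactly one of the following.
\begin{enumerate}
\item[(i)] $|f^k(p)-f^k(q)|\to0$ as $k\to\infty$ for some $q\in J$ in the closure of the saddle periodic points;
\item[(ii)] $p$ lies in the basin of one of finitely many attracting cycles;
\item[(iii)] $|f^k(p)|\to\infty$ as $k\to\infty$.
\end{enumerate}
\end{theorem}

If $|\det Df|>1$, then (ii) has to be replaced by ``$p$ is one of finitely many repelling periodic points''. Every Axiom~A map satisfies \eqref{hyp}, so \eqref{hyp} characterizes Axiom~A. In particular, hyperbolicity of the nonwandering set already implies that the periodic points are dense in it. For smooth diffeomorphisms this is false \cite{Da}.

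The next theorem answers the first question of Shafikov and Wolf, and identifies the hyperbolic maps among the Axiom~A maps.

\begin{theorem}\label{thB}
For a regular polynomial automorphism $f$ of $\bC^n$ the following are equivalent.
\begin{enumerate}
\item[(a)] $J$ is a hyperbolic set;
\item[(b)] $f$ is Axiom~A and all its saddle periodic points have the same unstable index;
\item[(c)] $J=J^*$, and $J$ is a topologically mixing basic set of unstable index $l$.
\end{enumerate}
In particular, if $J$ is a hyperbolic set, then the periodic points are dense in $J$.
\end{theorem}

The answer to the second question is negative in every dimension $n\ge3$ (Proposition~\ref{ex1}). Thus Theorem~\ref{thA} applies to maps whose Julia set is not hyperbolic. The same examples show that, for $n\ge3$, hyperbolicity of $J^*$ does not imply $J=J^*$. Dujardin's theorem does extend to all dimensions, however, if $J^\pm$ is replaced by the support of the Green current $T^\pm$.

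\begin{theorem}\label{thC}
Let $f$ be a regular polynomial automorphism of $\bC^n$ such that $J^*$ is a hyperbolic set. Then the following hold.
\begin{enumerate}
\item[(i)] $J^*$ is a topologically mixing basic set of unstable index $l$;
\item[(ii)] For every neighborhood $U$ of $J^*$ there is $\epsilon>0$ such that each $\epsilon$-chain that begins and ends in $J^*$ is contained in $U$;
\item[(iii)] $J^*=\supp T^+\cap\supp T^-$.
\end{enumerate}
\end{theorem}

For $n=2$ we have $\supp T^\pm=J^\pm$, so we obtain a new proof of the main theorem of \cite{Du}, which treats the dissipative and the conservative case together. For general $n$, the right-hand side of (iii) is the set taken as the Julia set in \cite{Boy}.

The proofs rest on one observation. A periodic pseudo-orbit of length $N$ gives a fixed point of a composition of $N$ small affine perturbations of $f$, and such a composition has exactly $D^N$ fixed points. If these are all accounted for by continuations of points of a hyperbolic set, then the pseudo-orbit must be one of the continuations. For smooth maps, the relation between periodic pseudo-orbits and the no-cycle condition was studied by Osipov, Pilyugin and Tikhomirov \cite{OPT}. Theorem~\ref{thB} uses, in addition, a maximum principle on unstable manifolds.

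Section~2 collects the known results that we use, and Section~3 deals with affine perturbations. Theorems~\ref{thA} and~\ref{thC} are proved in Section~4, and Theorem~\ref{thB} in Section~5. Section~6 contains examples.

One question remains open. We do not know whether, for $n>2$, hyperbolicity of the closure of the \emph{saddle} periodic points implies Axiom~A. Our argument does not exclude an exponentially large set of periodic points that are not saddles. Some condition on the periodic points outside $J^*$ is needed: in $\bC^3$ there is a map with $D=4$ for which a hyperbolic set contains all but $2^N$ fixed points of $f^N$, and both conclusions of Theorem~\ref{thA} fail (Proposition~\ref{ex2}).

\section{Regular polynomial automorphisms}

From now on $f$ is a regular polynomial automorphism of $\bC^n$. Its inverse and its iterates are regular as well. If $d_-=\deg f^{-1}$, then $D=d^l=d_-^{\,n-l}$, and passing to $f^{-1}$ replaces $l$ by $n-l$. Regularity means that the homogeneous parts of top degree of $f$ and $f^{-1}$ have no common zero other than the origin. We use the following facts; see \cite{Si} and, for an overview, \cite[Section~1]{DS2}.

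\begin{enumerate}
\item[(F1)] The set $K$ is compact. Forward orbits outside $K^+$ tend to infinity, and $\{f^k:k\ge0\}$ is uniformly bounded on compact subsets of $K^+$. If $|\det Df|\le1$, then $\inte K^-\subset\inte K^+$ \cite[Lemma~3.3]{SW}.
\item[(F2)] The functions $d^{-k}\log^+|f^k|$ and $d_-^{-k}\log^+|f^{-k}|$ converge locally uniformly to continuous plurisubharmonic functions $G^\pm\ge0$, and $K^\pm=\{G^\pm=0\}$. The currents $T^+=(dd^cG^+)^l$ and $T^-=(dd^cG^-)^{n-l}$ on $\bC^n$ have Fubini--Study mass one and are supported in $J^+$ and $J^-$ respectively. Moreover $f^*T^+=DT^+$ and $f_*T^-=DT^-$.
\item[(F3)] The equilibrium measure $\mu=T^+\wedge T^-$ is a mixing invariant probability measure, and $h_\mu(f)=\htop(f|K)=\log D$ (see also \cite{DS1}). It has $l$ positive and $n-l$ negative Lyapunov exponents \cite{dT}. By definition $J^*=\supp\mu$.
\item[(F4)] The map $f^N$ has exactly $D^N$ fixed points, counted with multiplicity (see also \cite[Theorem~7.10]{Sil}). They equidistribute to $\mu$ as $N\to\infty$ \cite{DS2}.
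\end{enumerate}

\begin{lemma}\label{lemT}
Let $W$ be an open set that meets $\supp T^+$, and let $U$ be an open neighborhood of $J^*$. Then $f^N(W\cap\supp T^+)$ meets $U$ for all large $N$. The same holds for $T^-$ and $f^{-1}$.
\end{lemma}

\begin{proof}
Let $\rho=\frac12\log(1+|z|^2)$ and $\sigma=T^+\wedge(dd^c\rho)^{n-l}$. This is a probability measure with support $\supp T^+$. By (F2),
\[
f^N_*\sigma=T^+\wedge\big(dd^c(d_-^{-N}\rho\circ f^{-N})\big)^{n-l}\longrightarrow T^+\wedge T^-=\mu ,
\]
because the potentials converge locally uniformly. Hence $\sigma(f^{-N}(U))\to1$, while $\sigma(W)>0$.
\end{proof}

We now fix the terminology from hyperbolic dynamics; see \cite{Bo1,KH,Sh}. A \emph{hyperbolic set} is a compact invariant set $\Lambda$ with a continuous invariant splitting $E^u\oplus E^s$ such that, for a continuous family of norms and some $\lambda<1$,
\begin{equation}\label{adapted}
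\|Df|E^s\|\le\lambda,\qquad \|(Df|E^u)^{-1}\|\le\lambda .
\end{equation}
Its (unstable) \emph{index} $\dim_\bC E^u$ is locally constant. A \emph{basic set} is a transitive, locally maximal hyperbolic set; its periodic points are dense in it. A basic set of index $0$ or $n$ is an attracting or a repelling cycle. All other basic sets are said to be of \emph{saddle type}.

An \emph{$\epsilon$-chain} is a sequence $y_0,\dots,y_L$, $L\ge1$, with $|f(y_j)-y_{j+1}|<\epsilon$. The \emph{chain recurrent set} $\cR(f)$ consists of the points that lie on a closed $\epsilon$-chain for every $\epsilon>0$. It contains the nonwandering set $\Omega(f)$.

The map $f$ is \emph{Axiom~A} if $\Omega(f)$ is a hyperbolic set in which the periodic points are dense. In that case $\Omega(f)$ is a disjoint union of finitely many basic sets $\Lambda_i$, and
\begin{equation}\label{decomp}
K^+=\bigcup_iW^s(\Lambda_i),\qquad W^s(\Lambda_i)=\bigcup_{q\in\Lambda_i}W^s(q),
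\end{equation}
and likewise for $K^-$ and $W^u$. The usual proofs apply because they involve only bounded orbits. Here $W^s(q)$ and $W^u(q)$ are immersed complex manifolds. A \emph{cycle} is a cyclic sequence of basic sets, possibly of length one, in which the unstable set of each meets the stable set of the next at a point outside $\Omega(f)$.

The following remark is also used in \cite{BS,SW}.

\begin{lemma}\label{lemQ}
If $\Lambda$ is a hyperbolic set whose index is nowhere zero, then it has a compact neighborhood $Q$ such that every point whose forward orbit stays in $Q$ belongs to $J^+$.
\end{lemma}

\begin{proof}
The unstable cone field extends to a neighborhood $Q$ of $\Lambda$. If the forward orbit of $x$ stays in $Q$, then $x\in K^+$ and $\|Df^k(x)\|\to\infty$. By (F1) and Cauchy's estimates, $x\notin\inte K^+$.
\end{proof}

Applying this to $f$ and to $f^{-1}$, we see that
\begin{equation}\label{hetJ}
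W^u(\Lambda)\cap W^s(\Lambda')\subset J
\end{equation}
whenever $\Lambda$ and $\Lambda'$ are basic sets of saddle type. In particular such basic sets lie in $J$.

\section{Affine perturbations}

Let $\cA_\epsilon$ be the convex set of affine maps $z\mapsto z+Bz+b$ with $\|B\|<\epsilon$ and $|b|<\epsilon$. For $a_0,\dots,a_{N-1}\in\cA_\epsilon$ we consider
\begin{equation}\label{defg}
g=(a_{N-1}\circ f)\circ\dots\circ(a_0\circ f).
\end{equation}
The \emph{trajectory} of a fixed point $y_0$ of $g$ is the $N$-periodic sequence given by $y_{j+1}=a_j(f(y_j))$.

\begin{proposition}[\bf Counting]\label{count}
There is $\epsilon_0>0$ such that, for every $N$ and all $a_j\in\cA_{\epsilon_0}$, the map \eqref{defg} has exactly $D^N$ fixed points, counted with multiplicity.
\end{proposition}

\begin{proof}
The top degree parts of $f$ and $f^{-1}$ have degree at least two and no common zero on the unit sphere. By compactness there are $\epsilon_0,R>0$ such that
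\[
\max\big\{|a(f(z))|,\ |f^{-1}(\tilde a^{-1}(z))|\big\}\ge2|z|
\]
for $|z|\ge R$ and $a,\tilde a\in\cA_{\epsilon_0}$. Applied to a point of largest norm on a trajectory, this shows that all fixed points of $g$ lie in the ball $\{|z|<R\}$. They form a compact analytic set, hence a finite set. The sum of their multiplicities is the degree of $g-\id$ on this ball, which does not change as the $a_j$ are deformed to the identity. By (F4) it equals $D^N$.
\end{proof}

We need the classical shadowing lemma in a form that allows one exceptional local map. Let $\Lambda$ be a hyperbolic set, and let $h$ be holomorphic near a point $p\in\Lambda$, with $h(p)\in\Lambda$. We call $(h,p)$ \emph{adapted} if $Dh(p)$ maps $E^{u}_p$ and $E^s_p$ isomorphically onto $E^{u}_{h(p)}$ and $E^s_{h(p)}$ and satisfies the inequalities \eqref{adapted}. Given one such pair, a \emph{step} is either $(h,p)$ or a pair $(f,x)$ with $x\in\Lambda$. When no $h$ is mentioned, only steps of the second kind are allowed.

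\begin{lemma}\label{shadow}
There are $r,\delta_0,C>0$ with $2C\delta_0\le r$ and the following property. Let $0<\delta\le\delta_0$, let $(\varphi_j,x_j)_{j\in\bZ}$ be steps with $|\varphi_j(x_j)-x_{j+1}|\le\delta$, and let $a_j\in\cA_\delta$. Then there is a unique sequence $(y_j)$ with
\[
y_{j+1}=a_j(\varphi_j(y_j)),\qquad |y_j-x_j|\le r\qquad(j\in\bZ),
\]
and it satisfies $|y_j-x_j|\le C\delta$.
\end{lemma}

\begin{proof}
Let $A_j$ be the block diagonal part of $D\varphi_j(x_j)$ with respect to the splittings at $x_j$ and $x_{j+1}$. As $\delta\to0$, the difference $A_j-D\varphi_j(x_j)$ tends to zero uniformly. So for small $\delta$ the $A_j$ satisfy \eqref{adapted} with $(1+\lambda)/2$ in place of $\lambda$. Summing geometric series shows that the operator $(\mathcal Lv)_j=v_{j+1}-A_jv_j$ is invertible on $\ell^\infty(\bZ,\bC^n)$, with a uniform bound for $\|\mathcal L^{-1}\|$. With $y_j=x_j+v_j$ the equation reads $\mathcal Lv=\Psi(v)$, where $\|\Psi(0)\|=O(\delta)$. The Lipschitz constant of $\Psi$ on $\{\|v\|\le r\}$ is arbitrarily small if $r$ and $\delta_0$ are small. The contraction principle gives the result.
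\end{proof}

By uniqueness, periodic data produce a periodic sequence, and two $f$-orbits in $\Lambda$ that stay $r$-close coincide. This gives the next statement.

\begin{corollary}\label{contin}
Let $\delta\le\delta_0$ and $a_j\in\cA_\delta$. For each $z\in\Fix(f^N)\cap\Lambda$ the map \eqref{defg} has a fixed point whose trajectory stays $C\delta$-close to the orbit of $z$. Distinct points $z$ give distinct fixed points.
\end{corollary}

We call these fixed points \emph{continuations}. We also record a standard construction.

\begin{lemma}\label{enlarge}
Every hyperbolic set $\Lambda$ lies in a hyperbolic set $\Lambda'$ that is a factor of a subshift of finite type and contains all full orbits staying sufficiently close to $\Lambda$. If $f|\Lambda$ is topologically mixing, the subshift can be chosen mixing.
\end{lemma}

\begin{proof}
Take $0<\gamma\ll\delta\ll1$ and a finite $\gamma$-dense set in $\Lambda$. Let $\Sigma$ be the space of bi-infinite sequences $(x_j)$ in this set with $|f(x_j)-x_{j+1}|\le\delta$. Lemma~\ref{shadow}, with $a_j=\id$, defines a map $\Sigma\to\bC^n$, $(x_j)\mapsto y_0$. By uniqueness it is continuous and semiconjugates the shift to $f$. Its image $\Lambda'$ is a compact invariant set within $C\delta$ of $\Lambda$, and so is hyperbolic. An orbit that stays $\gamma$-close to $\Lambda$ is $2\gamma$-close to a sequence in $\Sigma$, and therefore lies in $\Lambda'$. If $f|\Lambda$ is mixing, then coding orbit segments in $\Lambda$ shows that any two symbols are joined by admissible words of every large length.
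\end{proof}

\section{Hyperbolicity}

\subsection{Hyperbolicity on the periodic points}

The first lemma is the holomorphic form of an observation of Shub and Sullivan \cite{SS}.

\begin{lemma}\label{mult}
Let $x$ be an isolated fixed point of a holomorphic germ $g$ and of $g^m$. Its multiplicity for $g^m$ is at least its multiplicity for $g$. The two are equal if no eigenvalue of $Dg(x)$ is an $m$-th root of unity other than~$1$.
\end{lemma}

\begin{proof}
We have $g^{j+1}(z)-g^j(z)=M_j(z)(g(z)-z)$ with a holomorphic matrix $M_j$ such that $M_j(x)=Dg(x)^j$. Hence $g^m-\id=M\cdot(g-\id)$, where $M(x)=\sum_{j<m}Dg(x)^j$. So the ideal generated by the components of $g^m-\id$ lies in the one generated by the components of $g-\id$. The ideals coincide if $M(x)$ is invertible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thA}]
We may replace $P$ by the larger set given by Lemma~\ref{enlarge}. Fixed points of $f^N$ in $P$ are simple, so
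\[
E_N=D^N-\#(\Fix(f^N)\cap P)
\]
is the total multiplicity of the fixed points of $f^N$ outside $P$.

\medskip
\noindent{\it Claim 1. The set $X$ of periodic points outside $P$ is finite.}
\medskip

Fried \cite{Fr}, extending a theorem of Manning, proved that an expansive homeomorphism which is a factor of a subshift of finite type has a rational zeta function. This applies to $f|P$. Hence $E_N=\sum_im_i\lambda_i^N$, a finite sum with nonzero integers $m_i$ and distinct nonzero complex numbers $\lambda_i$. By \eqref{hyp} the series $\sum_{N\ge1}E_Nt^N$ converges in the unit disk. Its sum has a pole at each $1/\lambda_i$, so $|\lambda_i|\le1$ and $E_N$ is bounded. Any finite subset of $X$ is fixed by some $f^N$, and the claim follows.

\medskip
\noindent{\it Claim 2. Every point of $X$ is a hyperbolic periodic point.}
\medskip

Passing to an iterate, we may assume that $f$ fixes each point of $X$. Let $W$ be a union of small disjoint closed balls centered at the points of $X$, with $W\cap P=\emptyset$. Suppose that $Df(p)$ has an eigenvalue $\zeta$ of modulus one for some $p\in X$.

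Let $m$ be a large prime. No eigenvalue of $Df$ at a point of $X$ is a primitive $m$-th root of unity, so $E_m=E_1$ by Lemma~\ref{mult}. Choose $\theta=O(1/m)$ such that $e^{i\theta}\zeta$ is a primitive $m$-th root of unity; necessarily $\theta\ne0$. Put
\[
a(z)=p+e^{i\theta}(z-p),\qquad f_a=a\circ f .
\]
As $m\to\infty$, the map $a$ tends to the identity. For large $m$, the continuations of the points of $\Fix(f^m)\cap P$ are therefore $D^m-E_m$ distinct fixed points of $f_a^m$ outside $W$. By Proposition~\ref{count}, the fixed points of $f_a^m$ in $W$ have total multiplicity at most $E_m=E_1$.

On the other hand, by Rouch\'e's theorem the fixed points of $f_a$ in $W$ have total multiplicity $E_1$. One of them is $p$. It is simple for $f_a$, because $1$ is not an eigenvalue of $e^{i\theta}Df(p)$ for small $\theta\ne0$. It is multiple for $f_a^m$, because $(e^{i\theta}\zeta)^m=1$. By Lemma~\ref{mult}, the fixed points of $f_a^m$ in $W$ have total multiplicity greater than $E_1$. This contradiction proves the claim.

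\medskip

It follows that the closure $\Lambda\subset P\cup X$ of the set of all periodic points is a hyperbolic set.

\medskip
\noindent{\it Claim 3. $\cR(f)=\Lambda$.}
\medskip

Let $\delta_0$ and $C$ be the constants of Lemma~\ref{shadow} for $\Lambda$, and let $\delta\le\min\{\delta_0,\epsilon_0\}$. Consider a closed $\delta$-chain $y_0,\dots,y_N=y_0$. Let $a_j\in\cA_\delta$ be the translation by $y_{j+1}-f(y_j)$. Then $y_0$ is a fixed point of the map $g$ in \eqref{defg}. All fixed points of $f^N$ are simple and lie in $\Lambda$, so they have $D^N$ distinct continuations. By Proposition~\ref{count}, $g$ has no other fixed points. Thus $y_0$ is a continuation, and $\dist(y_0,\Lambda)\le C\delta$. Letting $\delta\to0$ gives $\cR(f)\subset\Lambda$. The reverse inclusion is clear.

\medskip

Since $\Lambda\subset\Omega(f)\subset\cR(f)$, the map $f$ is Axiom~A. The connecting points of a cycle would be chain recurrent, so there are no cycles. If $|\det Df|\le1$, no basic set has index $n$. By \eqref{decomp} and \eqref{hetJ}, a point of $K^+$ then satisfies (i) or (ii). It cannot satisfy both, since attracting cycles do not meet the compact set $J$. Points outside $K^+$ satisfy (iii) by (F1).
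\end{proof}

\begin{corollary}\label{corA}
The following are equivalent: the closure of the periodic points is hyperbolic; $\Omega(f)$ is hyperbolic; $\cR(f)$ is hyperbolic; $f$ is Axiom~A; $f$ is Axiom~A and has no cycles.
\end{corollary}

\begin{proof}
Each condition provides a hyperbolic set that contains all periodic points, and so implies \eqref{hyp}. By Theorem~\ref{thA}, \eqref{hyp} implies each of them.
\end{proof}

\subsection{Hyperbolicity on $J^*$}

Here the continuations account only for a proportion $1-o(1)$ of the fixed points. We therefore show that a single chain leaving $J^*$ and returning to it would produce a definite proportion of additional ones.

\begin{proof}[Proof of Theorem~\ref{thC}]
(i) Since $\mu$ is mixing, $f|J^*$ is topologically mixing. Let $\Lambda'\supset J^*$ be given by Lemma~\ref{enlarge}. Then $f|\Lambda'$ is expansive and, as a factor of a mixing subshift of finite type, has the specification property. By Bowen's theorem \cite{Bo2} it has a unique measure of maximal entropy, and this measure has full support. Since $\Lambda'\subset K$, (F3) shows that this measure is $\mu$. Hence $\Lambda'=J^*$, and $J^*$ is locally maximal. Its index is constant by transitivity, and equals $l$ by (F3).

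For a topologically mixing basic set of entropy $\log D$ we have \cite[Section~20.1]{KH}
\begin{equation}\label{asym}
P_N:=\#(\Fix(f^N)\cap J^*)=(1+o(1))D^N .
\end{equation}

(ii) Choose $\eta>0$ such that $U$ contains all points within distance $2\eta$ of $J^*$. Let $\delta_0,C$ be the constants of Lemma~\ref{shadow} for $J^*$, and fix $\epsilon\le\min\{\delta_0,\epsilon_0\}$ with $C\epsilon<\eta$. Suppose that some $\epsilon$-chain from $J^*$ to $J^*$ leaves $U$.

\medskip
\noindent{\it Claim. There are $p\in J^*$ and $a_0,\dots,a_{L-1}\in\cA_\epsilon$ such that, with
\[
h_m=(a_{m-1}\circ f)\circ\dots\circ(a_0\circ f)\quad\text{and}\quad h=h_L,
\]
we have $h(p)\in J^*$, the pair $(h,p)$ is adapted, and $h_m(p)\notin U$ for some $m<L$.}
\medskip

Let $p$ and $q$ be the endpoints of the chain, and let the $a_j$ be the translations that realize its jumps. Then everything holds except, possibly, adaptedness. Compose the last $a_j$ with an affine map that fixes $q$ and is close to the identity, chosen so that $Dh(p)E^u_p$ becomes transverse to $E^s_q$. The block $E^u_p\to E^u_q$ of $Dh(p)$ is now invertible, so we can factor
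\[
Dh(p)=S\Delta S'.
\]
Here $\Delta$ respects the splittings, $S-\id$ maps $E^u_q$ to $E^s_q$ and vanishes on $E^s_q$, and $S'-\id$ maps $E^s_p$ to $E^u_p$ and vanishes on $E^u_p$.

Let $p_k=f^{-k}(p)$, $q_k=f^k(q)$, $A_k=Df^k(q)$ and $A'_k=Df^k(p_k)$. The derivative of $f^k\circ h\circ f^k$ at $p_k$ equals
\[
S_k\,(A_k\Delta A_k')\,S_k',\qquad S_k=A_kSA_k^{-1},\quad S_k'=(A_k')^{-1}S'A_k' .
\]
By \eqref{adapted}, $S_k-\id$ and $S_k'-\id$ are $O(\lambda^{2k})$. The middle factor respects the splittings, and it satisfies \eqref{adapted} for large $k$. Let $b$ and $b'$ be the affine maps that fix $q_k$ and $p_k$ and have linear parts $S_k^{-1}$ and $(S_k')^{-1}$. For large $k$ they lie in $\cA_\epsilon$. The claim then holds with $p_{k+1}$ in place of $p$ and $b\circ f^k\circ h\circ f^k\circ b'\circ f$ in place of $h$.

\medskip

Put $q=h(p)$. For $N>L$ let $g=f^{N-L}\circ h$, which is of the form \eqref{defg}. We exhibit two disjoint families of fixed points of $g$.

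The first consists of the $P_N$ continuations of the points of $\Fix(f^N)\cap J^*$. Each such point $y$ satisfies $\dist(h_m(y),J^*)<\eta$.

For the second family, let $r',\delta_0',C'$ be the constants of Lemma~\ref{shadow} for $J^*$ and the pair $(h,p)$. Fix $\delta\le\delta_0'$ so small that $\dist(h_m(y),J^*)>\eta$ whenever $|y-p|\le C'\delta$. Since $f|J^*$ is mixing, there is $M$ such that any two points of $J^*$ are joined by a $\delta$-chain in $J^*$ with exactly $M$ steps. Let $N'=N-L-2M>0$ and $z\in\Fix(f^{N'})\cap J^*$. Repeat the following steps periodically: the step $(h,p)$, a $\delta$-chain with $M$ steps from $q$ to $z$, then $N'$ steps along the orbit of $z$, and a $\delta$-chain with $M$ steps from $z$ to $p$. Lemma~\ref{shadow}, with all affine maps equal to the identity, gives a point $y$ with
\[
f^{N'+2M}(h(y))=y,\qquad |y-p|\le C'\delta .
\]
This is a fixed point of $g$, and by the choice of $\delta$ it is not in the first family. If $z$ and $\tilde z$ give the same $y$, then their orbits are $r'$-close during a full period, so $z=\tilde z$.

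Proposition~\ref{count} now yields $P_N+P_{N-L-2M}\le D^N$ for all large $N$. By \eqref{asym} this means $1+D^{-L-2M}\le1$, which is absurd.

(iii) Clearly $J^*\subset\supp T^+\cap\supp T^-$. Let $x$ belong to both supports. By Lemma~\ref{lemT}, for every $\epsilon>0$ there is an $\epsilon$-chain from $J^*$ to $x$ and one from $x$ to $J^*$. By (ii), $x$ lies in every neighborhood of $J^*$.
\end{proof}

\section{Hyperbolic Julia sets}

We first check that Theorem~\ref{thA} applies when $J$ is hyperbolic. The following proposition can also be read off from \cite[Theorem~4.2]{SW}, which is modeled on \cite{BS}. We include a short proof.

\begin{proposition}\label{finite}
If $J$ is a hyperbolic set, then only finitely many periodic points lie outside $J$. Consequently $f$ is Axiom~A.
\end{proposition}

\begin{proof}
We may assume that $|\det Df|\le1$. Then $K\cap J^+=J$ by (F1). The index of $J$ is nowhere zero, because a hyperbolic set of index zero lies in $\inte K^+$. By Lemma~\ref{lemQ}, $J$ has a neighborhood $Q$ such that the only points of $K$ whose forward orbits stay in $Q$ are those of $J$. This means that $J$ is a repeller of $f|K$ \cite[Chapter~II]{Co}: there is a relatively open set $U\subset K$ with $f^{-1}(\overline U)\subset U$ and $\bigcap_{k\ge0}f^{-k}(U)=J$.

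Let $A$ be the maximal invariant subset of $K\setminus U$. It is compact and disjoint from $\overline U$, and it contains all periodic points outside $J$. Moreover $A\subset K\setminus J\subset\inte K^+$, so the forward iterates of $f$ are equicontinuous near $A$. Orbits that start close to $A$ in $\bC^n$ therefore stay close to $A$. Their $\omega$-limit sets are invariant subsets of $K\setminus U$, and so lie in $A$. Thus $A$ is an attractor in $\bC^n$, and it has a bounded open neighborhood $W$ with $f(\overline W)\subset W$.

The finitely many components of $W$ that meet $A$ are permuted by $f$. Some iterate of $f$ maps each of them into a compact subset of itself. By the Earle--Hamilton theorem \cite{EH}, this iterate has a fixed point in each component which attracts the whole component. Hence $A$ contains only finitely many periodic points. In particular some iterate of $f$ has only attracting periodic points outside $J$, so the closure of the periodic points is hyperbolic, and Corollary~\ref{corA} applies.
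\end{proof}

Let $f$ be Axiom~A. The set $J^*$ is transitive and lies in $\Omega(f)$, so it is contained in one of the basic sets $\Lambda_i$. By Theorem~\ref{thC}(ii) it is equal to that basic set. For distinct basic sets of saddle type we write $\Lambda\succ\Lambda'$ if $W^u(\Lambda)\cap W^s(\Lambda')\ne\emptyset$.

\begin{proposition}\label{minimal}
Let $f$ be Axiom~A, and let $\Lambda\subset\Omega(f)$ be one of its basic sets of saddle type, of index at least $l$. If there is no $\Lambda'$ with $\Lambda\succ\Lambda'$, then $\Lambda=J^*$.
\end{proposition}

\begin{proof}
Let $S$ be the finite set of attracting periodic points and $\cB\subset\inte K^+$ the union of their basins; both may be empty. Put $Z=W^u(\Lambda)\cap K^+$. By \eqref{decomp}, the hypothesis and the absence of cycles,
\[
Z\subset\Lambda\cup\cB .
\]
Let $Q$ be a compact neighborhood of $\Lambda$ that meets no other basic set, and define
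\[
Q^-=\{x:\ f^{-k}(x)\in Q\text{ for all }k\ge0\},\qquad F=\{x\in Q^-:\ f(x)\notin\inte Q\}.
\]
These are compact subsets of $W^u(\Lambda)$. We have $F\cap\Lambda=\emptyset$ and $W^u(\Lambda)=Q^-\cup\bigcup_{k\ge1}f^k(F)$. So $F\cap K^+$ is a compact subset of $\cB$, and its iterates converge uniformly to $S$. It follows that $Z\cup S$ is compact.

\medskip
\noindent{\it Claim. $\Lambda$ meets $\supp T^+$.}
\medskip

Choose a polynomial $\Phi$ that vanishes on $S$ and equals $1$ at some point of $\Lambda$. Let $\rho=|\Phi|^2+2\eta|z|^2$, where $\eta>0$ is so small that $\rho<1$ on $S$. The maximum of $\rho$ on $Z\cup S$ is then attained at a point $x\in Z$. The function
\[
u(z)=\rho(z)-\rho(x)-\eta|z-x|^2
\]
is plurisubharmonic, vanishes at $x$, and is negative on $Z\setminus\{x\}$.

The point $x$ lies on an unstable manifold $W^u(q)$, $q\in\Lambda$, of dimension at least $l$. Let $B$ be a small holomorphically embedded $l$-dimensional ball centered at $x$, with $\overline B\subset W^u(q)$. On $\partial B\cap\{G^+=0\}\subset Z$ we have $u<0$. By compactness there are $c,M>0$ with $u+c\le MG^+$ on $\partial B$.

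Suppose that $x\notin\supp T^+$ and that $B$ is small enough. Take local coordinates $(s,w)\in\bC^l\times\bC^{n-l}$ with $B\subset\{w=0\}$. The measure $T^+\wedge(dd^c|w|^2)^{n-l}$ vanishes near $\overline B$. Up to a constant, it is the integral over $w$ of the measures $(dd^c_sG^+(\cdot,w))^l$. These depend continuously on $w$, since $G^+$ is continuous. Hence $(dd^c(G^+|_B))^l=0$. The comparison principle of Bedford and Taylor \cite{BT} now gives $u+c\le MG^+$ on $B$. This is false at $x$, where $u=G^+=0$.

Thus $x\in\supp T^+\subset J^+$. In particular $x\notin\cB$, so $x\in\Lambda$. The claim is proved.

\medskip

Assume now that $\Lambda\ne J^*$, so that $J^*\cap Q=\emptyset$. By Lemma~\ref{lemT} there are points $x_i\in\supp T^+$ that converge to $x$ and whose forward orbits leave $Q$. Let $y_i$ be the last point of the orbit of $x_i$ before it first leaves $\inte Q$. The exit times tend to infinity because $x\in\Lambda$. So any limit point of $(y_i)$ lies in $F$. It also lies in the closed invariant set $\supp T^+\subset J^+$. This contradicts $F\cap K^+\subset\cB$.
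\end{proof}

\begin{proof}[Proof of Theorem~\ref{thB}]
Each of (a) and (b) implies that $f$ is Axiom~A and that
\begin{equation}\label{star}
\Lambda\succ\Lambda'\ \Longrightarrow\ \Lambda\text{ and }\Lambda'\text{ have the same index.}
\end{equation}
For (b) this is immediate. For (a), Axiom~A follows from Proposition~\ref{finite}. By \eqref{hetJ} an orbit from $\Lambda$ to $\Lambda'$ lies in $J$, and on $J$ the index is invariant and locally constant. This gives \eqref{star}.

Assume that $f$ is Axiom~A and satisfies \eqref{star}. Let $\Lambda$ be one of its basic sets of saddle type, of index $k$. As there are no cycles, $\Lambda$ belongs to a finite sequence
\[
\Lambda_+\succ\dots\succ\Lambda\succ\dots\succ\Lambda_-,
\]
possibly with a single term, that cannot be extended at either end. All its terms have index $k$. If $k\ge l$, then $\Lambda_-=J^*$ by Proposition~\ref{minimal}. If $k\le l$, the same proposition for $f^{-1}$ gives $\Lambda_+=J^*$. Since $J^*$ has index $l$, in either case $k=l$, and so both conclusions hold. The absence of cycles now forces $\Lambda=J^*$.

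Thus $J^*$ is the only basic set of saddle type. A point of $J$ is not in an attracting basin, and it is not a repelling periodic point, since those lie in $\inte K^-$. By \eqref{decomp} it belongs to $W^s(J^*)$, and symmetrically to $W^u(J^*)$. Hence it lies in $J^*$. Together with Theorem~\ref{thC}(i), this proves (c).

Conversely, (c) trivially implies (a). It also implies (b), by Proposition~\ref{finite} and because all saddle points lie in $J$.
\end{proof}

\noindent{\it Remark.} It follows that all results of \cite{SW} on hyperbolic maps hold under the sole assumption that $J$ is a hyperbolic set. In the dimension estimates of \cite[Section~5.2]{SW} the decomposition of $J$ into basic sets has just one term, and the hypothesis that the unstable index is one is equivalent to $\dim I^-=0$.

\section{Examples}

Our first example is an iterate of a shift-like map. These maps were introduced by Bedford and Pambuccian \cite{BP}. The second is a perturbation of a polynomial skew product of the kind studied by Jonsson \cite{Jo}. We use two elementary facts.

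\begin{enumerate}
\item[(E1)] If a periodic sequence in $\bC$ satisfies $|u_{j+1}-u_j^2|\le\frac1{10}$, then either $|u_j|\le\frac14$ for all $j$, or $|u_j|\ge\frac34$ for all $j$. Indeed, $|u_j|\le\frac14$ implies $|u_{j+1}|\le\frac14$, and $\frac14<|u_j|<\frac34$ implies $|u_{j+1}|<|u_j|$.
\item[(E2)] Split the coordinates of $\bC^n$ into two groups with norms $\|\cdot\|_u$ and $\|\cdot\|_s$, and let $\|\cdot\|$ be their maximum. Suppose that on a compact set $X$
\[
\|Df\,v\|_s\le\tfrac7{10}\|v\|,\qquad \|Df\,v\|_u\ge\tfrac32\|v\|_u-\tfrac15\|v\| .
\]
Then, by the cone criterion, the maximal invariant subset of $X$ is hyperbolic, and its index is the size of the first group.
\end{enumerate}

\begin{proposition}\label{ex1}
Let $n\ge3$. For all small $a\ne0$, the map
\[
f(z)=(z_n,\ z_2^2+az_1,\ z_3^2+az_2,\ \dots,\ z_n^2+az_{n-1})
\]
is a regular automorphism of $\bC^n$ and is Axiom~A. Its Julia set $J$ is not hyperbolic, and the periodic points are not dense in $J$.
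\end{proposition}

\begin{proof}
The equation $w=f(z)$ is solved by $z_n=w_1$ and $z_{i-1}=(w_i-z_i^2)/a$. So the top degree part of $f^{-1}$ is a nonzero multiple of $(w_1^{2^{n-1}},0,\dots,0)$, while that of $f$ is $(0,z_2^2,\dots,z_n^2)$. Hence $f$ is regular.

Let $|a|\le\frac1{20}$. The largest modulus $R$ of a coordinate along a periodic orbit satisfies $R^2\le R+|a|R$, so $R\le2$. By (E1) the orbit lies in one of the disjoint compact sets
\[
X_I=\big\{z:\ \max_i|z_i|\le2,\ \ |z_i|\ge\tfrac34\text{ for }i\in I,\ \ |z_i|\le\tfrac14\text{ for }i\in I'\big\},
\]
where $I\subset\{2,\dots,n\}$ and $I'=\{2,\dots,n\}\setminus I$. On $X_I$ the inequalities in (E2) hold with
\[
\|v\|_u=\max_{i\in I}|v_i|,\qquad \|v\|_s=\max\big\{\tfrac14|v_1|,\ \max_{i\in I'}|v_i|\big\}.
\]
So all periodic points lie in a hyperbolic set, and $f$ is Axiom~A by Theorem~\ref{thA}.

For $a=0$ the points with $z_1=z_n$ and $z_i\in\{0,1\}$ are simple fixed points. They persist for small $a$, so each $X_I$ contains a fixed point, of index $\#I$. Since $n\ge3$, there are saddles of index $1$ and of index $2$. By Theorem~\ref{thB}, $J$ is not hyperbolic. In particular $J$ is not contained in $\Omega(f)$.
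\end{proof}

\begin{proposition}\label{ex2}
Let $0<|a|\le10^{-4}$, $|\zeta|=1$ and $b=\zeta-100a\zeta^{-2}$. Then
\[
f(x,y,z)=(z,\ y^2+ax,\ z^2+bz+100y)
\]
is a regular automorphism of $\bC^3$ with $D=4$. There is a hyperbolic set $P\supset J^*$ with
\[
D^N-\#(\Fix(f^N)\cap P)=2^N\qquad\text{for all }N,
\]
but $f$ is not Axiom~A. If $\zeta$ is Diophantine, the origin satisfies none of {\rm(i)--(iii)} in Theorem~\ref{thA}.
\end{proposition}

\begin{proof}
Regularity is checked as before, and $d=l=2$. The following estimates use only $|a|\le10^{-4}$ and $|b|\le2$, and remain valid for $a=0$. Along a periodic orbit let $R=\max|z|=\max|x|$ and $R'=\max|y|$. Then
\[
R^2\le3R+100R',\qquad R'^2\le R'+|a|R .
\]
Considering the larger of $R$ and $R'$ gives $R\le103$. It follows that $R'\le2$, and then that $R\le20$. By (E1), either $|y|\le\frac14$ along the whole orbit or $|y|\ge\frac34$ along the whole orbit.

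In the second case $|z^2+bz|\ge75-20$, so $|z|\ge6$ and $|2z+b|\ge10$. On the compact set where all these bounds hold, (E2) applies with
\[
\|v\|_u=\max\{100|v_2|,|v_3|\},\qquad \|v\|_s=\tfrac14|v_1| .
\]
Let $P$ be its maximal invariant subset, which is hyperbolic.

The remaining fixed points of $f^N$ are those with $|y|\le\frac14$. By the bounds above and Rouch\'e's theorem, their total multiplicity does not change when $a$ is deformed to $0$ with $b$ fixed. For $a=0$ they correspond to the simple root $y=0$ of $y^{2^N}=y$ together with the fixed points of the $N$-th iterate of $z^2+bz$. So the total multiplicity is $2^N$. Since $2^N=o(4^N)$, (F4) gives $J^*\subset P$.

The characteristic polynomial of $Df(0)$ is
\[
t^2(t-b)-100a=(t-\zeta)(t^2+100a\zeta^{-2}t+100a\zeta^{-1}).
\]
Thus the origin is a fixed point with one multiplier $\zeta$ and two multipliers inside the unit disk, and $f$ is not Axiom~A. If $\zeta$ is Diophantine, there is an invariant holomorphic disk through the origin on which $f$ is conjugate to the rotation by $\zeta$ \cite{Po}. This disk is normally contracting, so $0\in\inte K^+$. Hence the origin is a fixed point that is not in $J$ and is not attracting.
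\end{proof}

\end{document}
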